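\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{brarule}{Branching Rule}
\newtheorem{redrule}{Reduction Rule}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{Enumerating Minimal Forts and Minimal Zero Forcing Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The minimal forts and the minimal zero forcing sets of a graph are two antichains, each consisting of the minimal transversals of the other. For neither of them was it known whether Sperner's bound can be improved by an exponential factor. We settle both questions, and the answers differ. A graph of order~$n$ has $\Oh(1.9703^n)$ minimal forts, and they can be listed within this time in polynomial space. In contrast, there are connected graphs of order~$n$ with $2^{n-\Oh(n^{1/3}\log^{3/2}n)}$ zero forcing sets of minimum cardinality. So the maximum number of minimal zero forcing sets has growth rate exactly~$2$. We also construct graphs with $\Omega(1.551^n)$ minimal forts. This proves the conjecture of Becker, Cameron, Hanely, Ong and Previte that the growth rate $3^{1/3}\approx1.4422$ of windmill graphs can be exceeded.
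\end{abstract}

\section{Introduction}

An algorithm that lists all solutions of a problem needs at least as many steps as there are solutions. The extremal number of solutions is therefore the first thing to understand about an enumeration problem. The model result is the bound $3^{n/3}$ of Moon and Moser on the number of maximal independent sets~\cite{MM}. Inclusion-minimal vertex sets with any given property form an antichain, so Sperner's theorem~\cite{Sp} bounds their number by $\binom{n}{\lfloor n/2\rfloor}$. Bounds of the form $c^n$ with $c<2$ are known for minimal dominating sets~\cite{FGPS} and minimal connected dominating sets~\cite{LPS,AFGLM}, among others.

We study this question for zero forcing. Some vertices of a graph are colored blue, and a blue vertex with exactly one white neighbor may turn that neighbor blue. The initial set is a \emph{zero forcing set} if the whole graph can be colored. The notion arose in quantum control~\cite{BG} and in the study of the minimum rank of symmetric matrices~\cite{AIM}. Its obstructions are the \emph{forts}~\cite{FH}: nonempty vertex sets~$F$ such that no vertex outside~$F$ has exactly one neighbor in~$F$. A set is zero forcing if and only if it meets every fort~\cite{BFH}. Hence the minimal forts give the constraints of the fort cover integer program for the zero forcing number, and the minimal zero forcing sets are its minimal solutions.

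Brimkov and Carlson~\cite{BC} investigated the number of minimal zero forcing sets and gave several families in which it is exponential. For instance, their product formula yields $3^{n/3}$ for disjoint triangles. Geneson, Haas and Hogben~\cite{GHH} showed that computing the reconfiguration graph of the minimum zero forcing sets takes $2^{\Theta(n)}$ operations in the worst case. Becker \emph{et al.}~\cite{BCHOP} proved that, for $n\ge6$, the number of minimal forts is strictly smaller than Sperner's bound. Their best construction is a windmill graph with at least $3^{(n-1)/3}$ minimal forts, and they conjectured that a larger growth rate is possible. Later work has dealt with trees and block graphs~\cite{CL,AG}. To our knowledge, for both families the extremal growth rate in general graphs might have been~$2$ or smaller than~$2$.

We show that it is smaller than~$2$ for minimal forts and equal to~$2$ for minimal zero forcing sets. The upper bound comes from a branching algorithm with a Measure-and-Conquer analysis~\cite{FK}. Its measure weights a vertex according to how it is dominated by the partial solution, a device used by Abu-Khzam \emph{et al.}~\cite{AFGLM} for connected dominating sets. The lower bounds use erasure codes. Zero forcing resembles the peeling decoder of such codes, with forts in the role of stopping sets~\cite{DPTRU}. We take the layered architecture from the codes of Luby \emph{et al.}~\cite{LMSS} and the ideal soliton distribution from Luby's LT codes~\cite{Luby}. The estimate that we need about this distribution is proved in full.

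\section{Definitions, Preliminaries and Summary of Main Results}

All graphs $G=(V,E)$ are finite, simple and undirected, and $n=|V|$. We write $N(v)$ and $N[v]$ for the open and the closed neighborhood of~$v$. A blue vertex that colors its only white neighbor \emph{forces} that neighbor. The least size of a zero forcing set is $Z(G)$, and zero forcing sets of this size are \emph{minimum}. The word \emph{minimal} always refers to inclusion. Logarithms are binary unless written $\ln$.

A fort~$F$ is minimal if and only if $(V\setminus F)\cup\{v\}$ is a zero forcing set for every $v\in F$; see~\cite{BCHOP}. So minimal forts can be recognized in polynomial time. We need two more known facts. The first appears in~\cite{AG}, and the second is standard.

\begin{lemma}\label{lem:witness}
Let $F$ be a minimal fort with $|F|\ge2$, and let $v\in F$. Then there is a vertex $w\in N[v]$ with $w\notin F\setminus\{v\}$ and $|N[w]\cap F|=2$.
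\end{lemma}

\begin{proof}
The nonempty set $F\setminus\{v\}$ is not a fort, so some $w$ outside it has exactly one neighbor in it. If $w=v$, we are done. Otherwise $w\notin F$. As $F$ is a fort, $w$ is then also adjacent to~$v$.
\qed\end{proof}

We call such a vertex $w$ a \emph{witness} for~$v$.

\begin{lemma}\label{lem:clique}
If $K$ is a clique of $G$, then $Z(G)\ge|K|-1$.
\end{lemma}

\begin{proof}
Run the process from a zero forcing set~$S$, one force at a time. No vertex forces twice, so there are always exactly $|S|$ blue vertices that have not yet forced. Stop just before the first force by a vertex of~$K$, or at the end if there is none. At this moment at least $|K|-1$ vertices of~$K$ are blue, and none of them has forced.
\qed\end{proof}

Our results are the following. They are proved in Sections~\ref{sec:algo}, \ref{sec:zfs} and~\ref{sec:lower}.
\begin{itemize}
\item All minimal forts can be listed in time $\Oh(1.9703^n)$ (Theorem~\ref{thm:algo}).
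\item A connected graph can have $2^{n-\Oh(n^{1/3}\log^{3/2}n)}$ minimum zero forcing sets (Theorem~\ref{thm:zfs}).
\item A graph can have $\Omega(1.551^n)$ minimal forts (Theorem~\ref{thm:lower}).
\end{itemize}

\section{An enumeration algorithm for minimal forts}\label{sec:algo}

An \emph{instance} is a partition $\mathcal I=(I,O,U)$ of~$V$ with $I\ne\emptyset$. The three parts hold the vertices that are in the fort, out of it, and undecided. A \emph{solution} of~$\mathcal I$ is a minimal fort~$F$ with $I\subseteq F\subseteq I\cup U$. We order the vertices as $v_1,\dots,v_n$ and start from the $n$ instances with $I=\{v_i\}$ and $O=\{v_1,\dots,v_{i-1}\}$. Every minimal fort is a solution of exactly one of them.

The \emph{level} of a vertex $w$ is $0$ if $w\in I$, and $\max\{0,2-|N(w)\cap I|\}$ otherwise. A vertex is \emph{fresh} if its level is~$2$, \emph{pending} if its level is~$1$, and \emph{live} in both cases. Levels never increase when $I$ grows, and moving $v$ from $U$ to $I$ lowers the level of every live vertex in $N[v]$.

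\begin{lemma}\label{lem:live}
If $F$ is a solution and $v\in F\cap U$, then $v$ has a witness, and every witness for $v$ is live.
\end{lemma}

\begin{proof}
We have $|F|\ge2$, so Lemma~\ref{lem:witness} applies. A witness $w$ is not in $I$, because $I\subseteq F\setminus\{v\}$. One of the two vertices in $N[w]\cap F$ is~$v$, so $|N(w)\cap I|\le1$.
\qed\end{proof}

The \emph{size} of a pending vertex $w$ is $|N[w]\cap U|$. Let $\sigma$ be the least size of a pending vertex, with $\sigma=\infty$ if there is none. Let $\lambda$ be the sum of all levels. Set $x=1/1.9$ and $y=0.982$, and define $\rho_0=0$, $\rho_\infty=1$ and
\begin{equation}\label{eq:rho}
\rho_j=x(\rho_{j-1}+y)\quad(1\le j\le3),\qquad
\rho_j=x(\rho_{j-1}+0.9)\quad(j\ge4).
\end{equation}
For $j\ge4$ we have $1-\rho_j=x(1-\rho_{j-1})$. Thus the sequence increases to~$1$, and
\[
\rho_1>0.5,\qquad \rho_3<0.9321,\qquad \rho_4<0.9643,\qquad \rho_5<0.9812 .
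\]
Since $y^2<0.96433$, $y^4<0.92993$, $y^5<0.91319$ and $y^6<0.89675$, it follows that
\begin{equation}\label{eq:num}
y^2\rho_3<0.9,\qquad y^4\rho_4<0.9,\qquad y^5\rho_5<0.9,\qquad y^6<0.9 .
\end{equation}
We write the measure multiplicatively:
\[
\Phi(\mathcal I)=\rho_\sigma\cdot\Psi(\mathcal I),\qquad\text{where}\quad \Psi(\mathcal I)=x^{-|U|}\,y^{-\lambda}.
\]
A branching rule is \emph{valid} if every solution of~$\mathcal I$ is a solution of some child, and the measures of the children sum to at most $\Phi(\mathcal I)$. The following rules are tried in order.

\begin{redrule}\label{red:dead}
If $\sigma=0$, discard the instance.
\end{redrule}

\begin{redrule}\label{red:leaf}
If $\sigma=\infty$, report $I$ if it is a minimal fort, and stop.
\end{redrule}

\begin{lemma}
Neither reduction rule loses a solution.
\end{lemma}

\begin{proof}
A pending vertex of size~$0$ lies in~$O$ and has exactly one neighbor in every set between $I$ and $I\cup U$. So none of these sets is a fort. If no vertex is pending, then $I$ is a fort, and no proper superset of $I$ is a minimal fort.
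\qed\end{proof}

From now on $1\le\sigma<\infty$. Fix a pending vertex $w_0$ of size~$\sigma$ and a vertex $v\in N[w_0]\cap U$. We use the following notation.
\begin{itemize}
\item $L$ is the set of live vertices in $N[v]$. It contains~$w_0$.
\item $R(w)=(N[w]\cap U)\setminus\{v\}$ for $w\in L$.
\item $d=|L|+1$ if $v$ is fresh, and $d=|L|$ otherwise.
\item $s$ is the least value of $|R(w)|$ over the fresh neighbors $w$ of~$v$, with $s=\infty$ if there is none.
\end{itemize}
Moving $v$ to $I$ lowers $\lambda$ by exactly~$d$. We abbreviate $\Psi=\Psi(\mathcal I)$.

\begin{brarule}\label{br:plain}
If $\sigma\le3$ or $y^d\rho_s\le0.9$, branch as follows.
\begin{enumerate}
\item Move $v$ to $O$.
\item Move $v$ to $I$.
\end{enumerate}
\end{brarule}

\begin{lemma}\label{lem:plain}
Branching Rule~\ref{br:plain} is valid.
\end{lemma}

\begin{proof}
The two cases are exhaustive. In the first child, the levels are unchanged and $w_0$ has size $\sigma-1$. So its measure is at most $x\rho_{\sigma-1}\Psi$. In the second child, each formerly fresh neighbor $w$ of~$v$ is pending and has size $|R(w)|$. So its measure is at most $xy^d\rho_s\Psi$. We always have $y^d\rho_s\le y$, and for $\sigma\ge4$ we have $y^d\rho_s\le0.9$. By~\eqref{eq:rho}, the two measures sum to at most $\rho_\sigma\Psi$.
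\qed\end{proof}

If this rule does not apply, then $v$ has few potential witnesses, and we can afford to try each of them.

\begin{brarule}\label{br:witness}
If $\sigma\ge4$ and $y^d\rho_s>0.9$, create the following children.
\begin{enumerate}
\item Move $v$ to $O$.
\item For each pending $w\in L$: move $v$ to $I$ and $R(w)$ to $O$.
\item For each fresh $w\in L$ and each $u\in R(w)$: move $v$ and $u$ to $I$, and $R(w)\setminus\{u\}$ to $O$. Omit this child if $N[u]$ contains no live vertex after only $v$ has been moved.
\end{enumerate}
\end{brarule}

\begin{lemma}\label{lem:wit}
Branching Rule~\ref{br:witness} is valid.
\end{lemma}

\begin{proof}
Let $F$ be a solution with $v\in F$. By Lemma~\ref{lem:live}, $v$ has a witness $w\in L$, so $|N[w]\cap F|=2$. If $w$ is pending, these two vertices are $v$ and the neighbor of $w$ in~$I$, and hence $F\cap R(w)=\emptyset$. If $w$ is fresh, then $F\cap R(w)=\{u\}$ for some~$u$. The corresponding child is not omitted, by Lemma~\ref{lem:live} applied to $u$ after moving~$v$. So the case distinction is complete.

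The first child has measure at most $x\rho_{\sigma-1}\Psi$, as before. In a child of the third kind, $\lambda$ drops by at least $d+1$. Hence the children that belong to $w\in L$ have total measure at most $xy^d\kappa(w)\Psi$, where, with $r=|R(w)|$,
\[
\kappa(w)=x^{r}\ \text{ if $w$ is pending},\qquad
\kappa(w)=y\,r\,x^{r}\ \text{ if $w$ is fresh}.
\]
By~\eqref{eq:rho}, it suffices to show that
\begin{equation}\label{eq:goal}
y^d\sum_{w\in L}\kappa(w)\le0.9 .
\end{equation}

For pending $w$ we have $r\ge\sigma-1\ge3$, so $\kappa(w)<0.146$. The sequence $rx^r$ is largest at $r=2$ and decreases afterwards. So for fresh $w$ we always have $\kappa(w)<0.545$. Moreover, $\kappa(w)$ is less than $0.302$, $0.199$ and $0.146$ if $r$ is at least $4$, $5$ and $6$, respectively.

Now we combine $y^d\rho_s>0.9$ with~\eqref{eq:num}. First, $d\le5$. If $s$ is finite, then $L$ contains both $w_0$ and a fresh neighbor of~$v$. In that case $d\ge2$, and $d\ge4$ if $v$ is fresh. Consequently $s\ge4$. Furthermore, $s=4$ implies $d\le3$, and $s=5$ implies $d\le4$. Table~\ref{tab:cases} lists the possibilities that remain. In all rows but the last, the sum is already below $0.9$. In the last row, $y^5\cdot0.983<0.898$. This proves~\eqref{eq:goal}.
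\qed\end{proof}

\begin{table}[tb]
\centering
\begin{tabular}{l|l|l|l}
$s$ & Is $v$ fresh? & $d$ & Upper bound on $\sum_{w\in L}\kappa(w)$\\\hline
$4$ & no & $\le3$ & $0.146+2\cdot0.302=0.750$\\
$5$ & no & $\le4$ & $4\cdot0.199=0.796$\\
$5$ & yes & $4$ & $0.545+0.146+0.199=0.890$\\
$\ge6$ & no & $\le5$ & $5\cdot0.146=0.730$\\
$\ge6$ & yes & $\le4$ & $0.545+2\cdot0.146=0.837$\\
$\ge6$ & yes & $5$ & $0.545+3\cdot0.146=0.983$
\end{tabular}
\medskip
\caption{The cases of Branching Rule~\ref{br:witness}. The last three rows include $s=\infty$.}
\label{tab:cases}
\end{table}

\begin{theorem}\label{thm:algo}
The minimal forts of a graph of order $n$ can be listed, without repetition, in time $\Oh(1.9703^n)$ and polynomial space.
\end{theorem}

\begin{proof}
One of the four rules applies to every instance, and no solution is lost. Remove from the search trees the instances discarded by Reduction Rule~\ref{red:dead}. Every remaining node has measure at least $\rho_1>1/2$. Every root has measure at most $(1.9/y^2)^n$, since $|U|\le n$ and $\lambda\le2n$. By Lemmas~\ref{lem:plain} and~\ref{lem:wit}, each of the $n$ trees has at most $2(1.9/y^2)^n$ leaves. Each branching shrinks~$U$, so the depth is at most~$n$, and each node takes polynomial time. As $1.9/y^2<1.9703$, a depth-first traversal meets the claimed bounds.

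The children in Branching Rule~\ref{br:witness} may share solutions. To avoid repetitions, order the children of each node. Output a reported fort~$F$ only if every step on the current path goes to the first child of which $F$ is a solution. This can be tested in polynomial time, and exactly one path passes the test for each~$F$.
\qed\end{proof}

\begin{corollary}\label{cor:upper}
Every graph of order $n$ has $\Oh(1.9703^n)$ minimal forts.
\end{corollary}

\section{Beating $2^n$ is impossible for zero forcing sets}\label{sec:zfs}

We call $m$ subsets of an $m$-element set $T$ \emph{triangular} if they can be numbered $c_1,\dots,c_m$, and $T$ can be numbered $r_1,\dots,r_m$, such that
\[
r_i\in c_i\subseteq\{r_1,\dots,r_i\}\qquad\text{for all } i .
\]
A \emph{soliton set} in $T$ is the following random subset~\cite{Luby}. Choose the size~$1$ with probability $1/m$, and the size $j\in\{2,\dots,m\}$ with probability $1/(j(j-1))$. Then choose a subset of that size uniformly. Let $p_m$ be the probability that $m$ independent soliton sets are triangular. Clearly $p_1=1$.

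\begin{lemma}\label{lem:soliton}
We have $p_m>0$ for all $m$, and $p_m\ge2^{-\Oh(m^{1/3}\log^{3/2}m)}$.
\end{lemma}

\begin{proof}
Let $m\ge2$ and $T=\{1,\dots,m\}$. Take distinct $r_1,\dots,r_t,r\in T$, where $0\le t<m$. Say that a set $c$ \emph{releases $r$ at time $t$} if $\{r_t,r\}\subseteq c\subseteq\{r_1,\dots,r_t,r\}$. For $t=0$ this means $c=\{r\}$. The following calculation underlies Luby's choice of the distribution.

\smallskip\noindent\emph{Step 1: a soliton set releases $r$ at time $t$ with probability $1/(m(m-t))$.}
This is clear for $t=0$. For $t\ge1$, the probability is
\[
\sum_{j=0}^{t-1}\frac{\binom{t-1}{j}}{(j+2)(j+1)\binom{m}{j+2}}
=\frac1{m(m-1)}\sum_{j=0}^{t-1}\frac{\binom{t-1}{j}}{\binom{m-2}{j}}
=\frac1{m(m-t)} .
\]
The last step uses $\sum_{j=0}^a\binom aj/\binom bj=(b+1)/(b+1-a)$ for $0\le a\le b$. This identity follows by summing $\binom aj/\binom bj=\binom{b-j}{b-a}/\binom ba$ over~$j$.

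\smallskip\noindent\emph{Step 2: disjoint events.}
A \emph{schedule} is an integer sequence $0\le t_1\le\dots\le t_m$ with $t_i\le i-1$ for all~$i$. Let $k_j$ be the number of indices $i$ with $t_i=j$. Choose
\begin{itemize}
\item a schedule,
\item a numbering $r_1,\dots,r_m$ of $T$ with $r_i<r_{i+1}$ whenever $t_i=t_{i+1}$, and
\item a numbering $c_1,\dots,c_m$ of the $m$ independent samples.
\end{itemize}
For a given schedule, there are $m!/\prod_jk_j!$ choices for the first numbering and $m!$ for the second. Consider the event that $c_i$ releases $r_i$ at time $t_i$ for every~$i$. It implies that the samples are triangular.

We claim that these events are pairwise disjoint, because the samples determine all three choices. Suppose that $t_i$, $r_i$ and $c_i$ have been recovered for all $i$ with $t_i<j$. These indices include $1,\dots,j$, so $r_1,\dots,r_j$ are known. A sample $c_i$ with $t_i=j$ has exactly one element outside $\{r_1,\dots,r_j\}$, namely $r_i$. A sample $c_i$ with $t_i>j$ has at least two, namely $r_{t_i}$ and $r_i$. So we recognize the samples with $t_i=j$ and their elements $r_i$, and the order of $T$ fixes their indices. The claim follows by induction on~$j$.

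By Step~1, and as $m!/m^m\ge e^{-m}$, summing over all schedules gives
\begin{equation}\label{eq:sum}
p_m\ \ge\ \sum_{t}\frac{(m!)^2}{\prod_jk_j!}\prod_{i=1}^m\frac1{m(m-t_i)}
\ \ge\ \sum_{t}\ \prod_{j=0}^{m-1}\frac{e^{-1}}{k_j!}\ \prod_{i=1}^m\frac{m-i+1}{m-t_i}.
\end{equation}
The first product on the right is the probability that $m$ independent Poisson variables of mean~$1$ take the values $k_0,\dots,k_{m-1}$.

\smallskip\noindent\emph{Step 3: schedules with small delay.}
Put $b=\lceil m^{2/3}\rceil$ and $D=\lceil\sqrt{b\ln(2b)}\,\rceil$. Write $K_j=k_0+\dots+k_{j-1}$. Consider any vector $(k_0,\dots,k_{m-1})$ of nonnegative integers with
\begin{equation}\label{eq:tube}
K_m=m\qquad\text{and}\qquad j\le K_j\le j+D\quad(1\le j\le m).
\end{equation}
It belongs to a unique schedule, since $K_i\ge i$ means $t_i\le i-1$. Also $i\le K_{t_i+1}\le t_i+1+D$. Hence the second product on the right of~\eqref{eq:sum} is at least
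\[
\prod_{j=1}^m\frac{j}{j+D}=\binom{m+D}{D}^{-1}\ge(m+1)^{-D}.
\]

It remains to bound the probability that the Poisson variables satisfy~\eqref{eq:tube}. Split them into $\lceil m/b\rceil$ consecutive blocks of length at most~$b$. It is enough that each block, of length $a$ say, has sum $a$, and that its first $j$ variables have a sum in $[j,j+D]$ for all $j\le a$.

The sum equals $a$ with probability $e^{-a}a^a/a!\ge1/(e\sqrt b)$. Given this, the variables count $a$ independent uniform balls in $a$ bins, so their distribution is invariant under cyclic shifts. Some cyclic shift has $j$-th partial sum at least $j$ for all~$j$: start just after a position at which the partial sums of $k_i-1$ are smallest. So the lower bounds hold with conditional probability at least $1/b$. The $j$-th partial sum is binomial with $a$ trials and mean~$j$. By Hoeffding's inequality~\cite{Hoe} and a union bound, some upper bound fails with conditional probability at most $b\,e^{-2D^2/b}\le1/(4b)$. Thus each block succeeds with probability at least $3/(4e\,b^{3/2})\ge1/(4b^{3/2})$.

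The blocks are independent, and therefore
\[
p_m\ \ge\ (4b^{3/2})^{-\lceil m/b\rceil}\,(m+1)^{-D}\ =\ 2^{-\Oh(m^{1/3}\log^{3/2}m)} .
\]
This completes the proof.
\qed\end{proof}

We now stack layers of halving sizes, so that each layer can force half of the layer below it. A clique at the bottom certifies that the resulting zero forcing sets are minimum.

\begin{theorem}\label{thm:zfs}
For every $n\ge4$, there is a connected graph of order $n$ with at least $2^{n-\Oh(n^{1/3}\log^{3/2}n)}$ minimum zero forcing sets.
\end{theorem}

\begin{proof}
Let $m_0=\lfloor n/2\rfloor$ and $m_{i+1}=\lfloor m_i/2\rfloor$, stopping at $m_h=1$. Then $\sum_{i\le h}m_i<n$ and $\sum_{i<h}m_i=n-\Oh(\log n)$. Partition $n$ vertices into sets $V_0,\dots,V_h$ with $|V_i|=m_i$ and a nonempty remainder~$Q$. Make $K=V_0\cup Q$ a clique. For $i<h$, join each vertex of $V_i$ to an independently chosen soliton set in $V_{i+1}$. There are no other edges.

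Call $W\subseteq V_i$ \emph{good} if $|W|=m_{i+1}$ and the neighborhoods of its vertices in $V_{i+1}$ are triangular. The expected number of good subsets of $V_i$ is
\[
\binom{m_i}{m_{i+1}}\,p_{m_{i+1}}\ \ge\ \frac{2^{m_i}}{m_i+1}\,p_{m_{i+1}} .
\]
For each $i<h$, fix the edges between $V_i$ and $V_{i+1}$ so that at least this number is attained. Since a good set exists, every vertex of $V_{i+1}$ has a neighbor in~$V_i$. So the resulting graph $G$ is connected.

Fix $q\in Q$. For any good sets $W_0\subseteq V_0,\dots,W_{h-1}\subseteq V_{h-1}$, let
\[
S=V\setminus\bigl(\{q\}\cup W_0\cup\dots\cup W_{h-1}\bigr).
\]
We show that $S$ is a zero forcing set. The layer $V_h$ is blue from the start. Suppose that $V_{i+1},\dots,V_h$ are blue. Then all white neighbors of vertices of $V_{i+1}$ lie in~$W_i$. Write $m=m_{i+1}$, and number $W_i=\{w_1,\dots,w_m\}$ and $V_{i+1}=\{r_1,\dots,r_m\}$ according to triangularity. Then $r_j$ is adjacent to $w_j$, but to no $w_l$ with $l<j$. Hence $r_j$ can force $w_j$ for $j=m,m-1,\dots,1$ in turn, and $V_i$ becomes blue. By induction all layers become blue. Finally, a vertex of $V_0$ forces~$q$.

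We have $|S|=n-1-\sum_{i\ge1}m_i=|K|-1$, so $S$ is minimum by Lemma~\ref{lem:clique}. Different choices of good sets give different sets~$S$. As the $m_i$ decrease geometrically, Lemma~\ref{lem:soliton} shows that the number of choices is at least
\[
\prod_{i<h}\frac{2^{m_i}}{m_i+1}\,p_{m_{i+1}}\ \ge\ 2^{n-\Oh(n^{1/3}\log^{3/2}n)} .
\]
This is the claimed bound.
\qed\end{proof}

\begin{corollary}
The maximum number of minimal zero forcing sets in a graph of order~$n$ is $2^{n-o(n)}$, and the same holds for minimum zero forcing sets. For no $c<2$ can either family be listed in time $\Oh(c^n)$.
\end{corollary}

\section{Lower bounds for minimal forts}\label{sec:lower}

Our building block is the octahedron $K_{2,2,2}$, which also gives the lower bound $15^{n/6}$ for minimal dominating sets reported in~\cite{FGPS}. Of its $15$ vertex pairs, $12$ are adjacent and $3$ are nonadjacent, or \emph{antipodal}. Every pair dominates the octahedron. An antipodal pair is a fort by itself, so it obstructs minimality. Triangular systems allow us to use some antipodal pairs nevertheless.

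Let $k\ge1$ and $0\le m\le k$. Take $k$ disjoint octahedra, a set $T$ of $m$ further vertices, and three vertices $z,z',z''$. Add the following edges.
\begin{itemize}
\item Join $z$ to all vertices of all octahedra.
\item Join both $z$ and $z'$ to all vertices of $T\cup\{z''\}$.
\item For each of the $3k$ antipodal pairs $P$, choose a set $c(P)\subseteq T$, and join one of the two vertices of $P$ to all of $c(P)$.
\end{itemize}
The resulting graph has order $6k+m+3$. A \emph{selection} consists of one pair from each octahedron. It is \emph{admissible} if exactly $m$ of its pairs are antipodal and their sets $c(P)$ are triangular. For $m=0$, the second condition is void.

\begin{lemma}\label{lem:selection}
If $F$ consists of $z$, $z'$ and the vertices of an admissible selection, then $F$ is a minimal fort.
\end{lemma}

\begin{proof}
The vertices of $T\cup\{z''\}$ are adjacent to both $z$ and~$z'$. An octahedron vertex outside $F$ is adjacent to $z$ and to a selected vertex. So $F$ is a fort. Let $F'\subseteq F$ be a fort. Because of $z''$, it contains both of $z,z'$ or neither.

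Suppose that it contains both. If $F'$ has at most one vertex in some octahedron, then some vertex of that octahedron lies outside $F'$ and has $z$ as its only neighbor in~$F'$. This is impossible, so $F'=F$.

Suppose that it contains neither. If $F'$ has exactly one vertex in some octahedron, then a neighbor of that vertex in the octahedron violates the fort condition. If $F'$ contains a selected adjacent pair $\{u,v\}$, then the antipode of $u$ has $v$ as its only neighbor in~$F'$. So $F'$ is a nonempty union of selected antipodal pairs. Number the selected antipodal pairs $P_1,\dots,P_m$ and the vertices $r_1,\dots,r_m$ of $T$ according to triangularity. Let $j$ be the largest index with $P_j\subseteq F'$. Then $r_j$ has exactly one neighbor in $F'$, a contradiction.
\qed\end{proof}

For $m=0$ we obtain an explicit graph of order $6k+3$ with at least $12^k$ minimal forts. Since $12^{1/6}>1.513>3^{1/3}$, this already proves the conjecture of Becker \emph{et al.}~\cite{BCHOP}. A positive value of $m$ does better.

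\begin{theorem}\label{thm:lower}
The maximum number of minimal forts in a graph of order $n$ is in $\Omega(1.551^n)$.
\end{theorem}

\begin{proof}
Let $k=7m$, so that the order is $43m+3$. Choose the sets $c(P)$ as independent soliton sets in~$T$. Since $\binom{7m}{m}\ge(7^7/6^6)^m/(7m+1)$, the expected number of admissible selections is
\[
\binom{7m}{m}\,3^m\,12^{6m}\,p_m\ \ge\ \frac{(192\cdot7^7)^m}{7m+1}\,p_m .
\]
Some choice of the sets attains this number, and by Lemma~\ref{lem:selection} the corresponding graph has at least as many minimal forts. Now $p_m=2^{-o(m)}$ by Lemma~\ref{lem:soliton}, and $(192\cdot7^7)^{1/43}>1.5512$. For the other values of $n$, add at most $42$ isolated vertices. This preserves every minimal fort.
\qed\end{proof}

\section{Conclusions and Open Problems}

The maximum number of minimal zero forcing sets has growth rate~$2$, while the maximum number of minimal forts is exponentially smaller than~$2^n$. We have not determined the growth rate for forts. It lies between $1.551$ and $1.9703$, and we see no reason to expect either value to be exact.

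For zero forcing sets, the remaining question concerns the second-order term. Write the extremal number as $2^{n-g(n)}$. Sperner's theorem gives $g(n)\ge\frac12\log n-\Oh(1)$, and Theorem~\ref{thm:zfs} gives $g(n)=\Oh(n^{1/3}\log^{3/2}n)$. Is $g(n)$ at least a fixed positive power of~$n$? The graphs in that theorem are obtained by a probabilistic argument and contain a large clique. It would be interesting to have an explicit construction, and to know whether the growth rate stays below~$2$ on planar graphs or on graphs of bounded degeneracy.

\begin{thebibliography}{99}

\bibitem{AG} A.~Abiad and S.~Ghasemi Nezhad. Fort abundance in zero forcing. arXiv:2609.11754, 2026.

\bibitem{AFGLM} F.~N. Abu-Khzam, H.~Fernau, B.~Gras, M.~Liedloff, and K.~Mann. Enumerating connected dominating sets. arXiv preprint, 2022.

\bibitem{AIM} AIM Minimum Rank -- Special Graphs Work Group. Zero forcing sets and the minimum rank of graphs. \emph{Linear Algebra and its Applications}, 428:1628--1648, 2008.

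\bibitem{BCHOP} P.~Becker, T.~R. Cameron, D.~Hanely, B.~Ong, and J.~P. Previte. On the number of minimal forts of a graph. arXiv:2404.05963, 2024.

\bibitem{BC} B.~Brimkov and J.~Carlson. Minimal zero forcing sets. arXiv:2204.01810, 2022.

\bibitem{BFH} B.~Brimkov, C.~C. Fast, and I.~V. Hicks. Computational approaches for zero forcing and related problems. \emph{European Journal of Operational Research}, 273:889--903, 2019.

\bibitem{BG} D.~Burgarth and V.~Giovannetti. Full control by locally induced relaxation. \emph{Physical Review Letters}, 99:100501, 2007.

\bibitem{CL} T.~R. Cameron and K.~Li. On the minimal forts of trees. arXiv:2512.12874, 2025.

\bibitem{DPTRU} C.~Di, D.~Proietti, I.~E. Telatar, T.~J. Richardson, and R.~L. Urbanke. Finite-length analysis of low-density parity-check codes on the binary erasure channel. \emph{IEEE Transactions on Information Theory}, 48:1570--1579, 2002.

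\bibitem{FH} C.~C. Fast and I.~V. Hicks. Effects of vertex degrees on the zero-forcing number and propagation time of a graph. \emph{Discrete Applied Mathematics}, 250:215--226, 2018.

\bibitem{FGPS} F.~V. Fomin, F.~Grandoni, A.~V. Pyatkin, and A.~A. Stepanov. Combinatorial bounds via measure and conquer: Bounding minimal dominating sets and applications. \emph{ACM Transactions on Algorithms}, 5(1), 2008.

\bibitem{FK} F.~V. Fomin and D.~Kratsch. \emph{Exact Exponential Algorithms}. Springer, 2010.

\bibitem{GHH} J.~Geneson, R.~Haas, and L.~Hogben. Reconfiguration graphs of zero forcing sets. arXiv:2009.00220, 2020.

\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{LPS} D.~Lokshtanov, M.~Pilipczuk, and S.~Saurabh. Below all subsets for minimal connected dominating set. \emph{SIAM Journal on Discrete Mathematics}, 32(3):2332--2345, 2018.

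\bibitem{Luby} M.~Luby. LT codes. In \emph{43rd IEEE Symposium on Foundations of Computer Science}, pages 271--280, 2002.

\bibitem{LMSS} M.~Luby, M.~Mitzenmacher, M.~A. Shokrollahi, and D.~A. Spielman. Efficient erasure correcting codes. \emph{IEEE Transactions on Information Theory}, 47:569--584, 2001.

\bibitem{MM} J.~W. Moon and L.~Moser. On cliques in graphs. \emph{Israel Journal of Mathematics}, 3:23--28, 1965.

\bibitem{Sp} E.~Sperner. Ein Satz \"uber Untermengen einer endlichen Menge. \emph{Mathematische Zeitschrift}, 27:544--548, 1928.

\end{thebibliography}

\end{document}
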